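\documentclass[a4paper]{jpconf}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\dd}{{\rm d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\WW}{{\cal W}}

\begin{document}

\title{Classification of the rational, meromorphic and algebraic solutions of the generalized Hunter-Saxton equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\address{}

\begin{abstract}
All solutions of the generalized Hunter-Saxton equation $u_{xt}=uu_{xx}+ku_x^2$ that are rational, meromorphic or algebraic in $x$ are determined, for every $k$ and without any symmetry reduction. Up to symmetries, the nontrivial rational solutions are those found earlier by Pad\'e approximants. Other meromorphic solutions exist for exactly five values of $k$ and include elliptic families, while the algebraic solutions may depend on arbitrarily many parameters. It is enough to assume that a solution is rational at five times, meromorphic at four times or algebraic at infinitely many times, and these numbers are sharp.
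\end{abstract}

\section{Introduction}
\label{section:intro}

The generalized Hunter-Saxton (HS) equation
\begin{equation}\label{hs}
u_{xt}=uu_{xx}+ku_x^2
\end{equation}
belongs to a class of wave equations integrated by Calogero \cite{Calogero}, and Pavlov \cite{Pavlov} gave its general solution in parametric form. For $k=1/2$ it describes director waves in nematic liquid crystals \cite{HS}. The family also occurs in Einstein-Weyl geometry \cite{Tod}, and it is contact equivalent to an Euler-Poisson equation \cite{Morozov1}.

A parametric formula does not show which solutions have a closed form in the original variables. Aratyn, Gomes, Ruy and Zimerman \cite{AGRZ} looked for such solutions by requiring Pad\'e approximants of order up to $[3/3]$ to be exact. For $k=-(r+1)/r$ with integer $r$ they found rational traveling waves and two rational self-similar families, and they noted that the formulas remain valid for other $r$. Later, Morozov \cite{Morozov2} obtained an algebraic family for $k=-2/3$ from a higher symmetry. Further explicit solutions for $k=1/2$ appear in \cite{Baxter,Schneider}. These works construct particular solutions, and we know of no result that says which ones are missing. Here we give the complete lists.

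Throughout, $k\in\CC$ and a solution is a holomorphic function on a connected open set $\Omega\subset\CC^2$, so real analytic solutions are included. We always exclude the affine solutions $u=c_1(t)x+c_0(t)$, for which (\ref{hs}) reduces to $c_1'=kc_1^2$.

\begin{definition}\label{times}
A number $t_*$ is a \emph{rational time} of $u$ if, near some point $(x_*,t_*)\in\Omega$, the function $x\mapsto u(x,t_*)$ agrees with a rational function. It is a \emph{meromorphic time} if this function extends meromorphically to all of $\CC$, and an \emph{algebraic time} if it is a branch of an algebraic function.
\end{definition}

We prove three results. A solution with four meromorphic times is either rational in $x$ or belongs to one of five explicit families, with $k=-1,-2,-3/2,-4/3,-6/5$ (Theorem \ref{mero}). A solution with five rational times is one of the solutions of \cite{AGRZ} up to symmetries (Theorem \ref{rat}). A solution with infinitely many algebraic times belongs to one of three explicit classes (Theorem \ref{alg}). No bound on degrees or growth is assumed, and examples show that the numbers of times cannot be lowered.

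We start from the known parametric solution \cite{Calogero,Pavlov}, in the following form. For $k\neq0$ put
\[
\lambda={1\over k},\qquad s=t+{\lambda\over u_x}.
\]
Equation (\ref{hs}) is equivalent to $s_t=us_x$. On the connected set $\Omega'=\{u_xu_{xx}\neq0\}$ we may use $(s,t)$ as local coordinates and write $x=X(s,t)$. Then $u=-X_t$ and $-X_{st}/X_s=u_x=\lambda/(s-t)$, so that
\begin{equation}\label{hodo}
x=X(s,t),\qquad u=-X_t,\qquad X_s=A(s)(s-t)^\lambda
\end{equation}
for some function $A\not\equiv0$. Reversing the steps, every such $X$ gives a solution. The freedom $X\to X+b(t)$ is the symmetry
\begin{equation}\label{sym}
u(x,t)\to u(x-b(t),t)-b'(t).
\end{equation}
For $k=0$ we take $s=u_x$, and the same argument gives $X_s=A(s)e^{-st}$.

Three remarks on (\ref{hodo}) will be used below.
\begin{enumerate}
\item The function $w=u_{xx}$ satisfies $w_t=uw_x+(2k+1)u_xw$. If $w$ vanished on a piece of a line $t=t_*$, so would all its $t$-derivatives, and $u$ would be affine. Hence the point in Definition \ref{times} can be chosen in $\Omega'$.
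\item Since $\Omega'$ is connected, the germs $A$ at its different points are analytic continuations of one another, up to constant factors.
\item If $A(s_0)\neq0$ and $D$ is a disc not containing $s_0$, then $X=\int_{s_0}^sA(\sigma)(\sigma-t)^\lambda\dd\sigma$ defines a solution near $\{0\}\times D$. Thus a single solution can be examined at all times in $D$.
\end{enumerate}

We also need the classification of discrete plane groups, which in this form goes back to Briot and Bouquet (see \cite[Chapter XIII]{Ince}, \cite{GR} and \cite[Proposition 9]{Guillot}). Let $\Gamma$ be a discrete group of maps $x\mapsto\epsilon x+c$ with $|\epsilon|=1$. The quotient $\CC/\Gamma$ becomes a compact Riemann surface after adding at most two points. Near each point of this surface, in a suitable coordinate $y$ and up to affine maps of $x$, we have $x=y^{1-\kappa}$ with $\kappa\neq1$, or $x=\log y$, in which case we put $\kappa=1$. We call $\kappa$ the \emph{weight} of the point. It is $0$ at ordinary points, $1-1/n$ at the images of rotation centers of order $n$, and $1$ or $1+1/n$ at the added points. So the nonzero weights lie in
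\[
\WW=\{1-1/n:\ n\geq2\}\cup\{1\}\cup\{1+1/n:\ n\geq1\}.
\]
If $\Gamma$ is a lattice of translations, the surface is a torus and all weights vanish. Otherwise it is a sphere, and the nonzero weights form one of the \emph{patterns}
\begin{equation}\label{patterns}
\begin{array}{l}
(2),\quad (1-\frac1n,1+\frac1n),\quad (1,1),\quad (\frac12,\frac12,1),\\[6pt]
(\frac12,\frac12,\frac12,\frac12),\quad (\frac23,\frac23,\frac23),\quad (\frac12,\frac34,\frac34),\quad (\frac12,\frac23,\frac56).
\end{array}
\end{equation}
The first two belong to the finite groups. Conversely, place a pattern at any distinct points of the $y$-sphere. Then the inverse of
\begin{equation}\label{SC}
x=\int\prod_j(y-y_j)^{-\kappa_j}\,\dd y
\end{equation}
is the quotient map of such a group, and is therefore meromorphic on $\CC$. Here the product runs over the finite points, and the weight at infinity is $2-\sum\kappa_j$.

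Observe that the patterns are exactly the families of elements of $\WW$ with sum $2$. Indeed, all elements are at least $1/2$. An entry greater than $1$ leaves room for at most one other, and an entry $1$ leaves $(1)$ or $(\frac12,\frac12)$. If all entries are less than $1$, they are four halves, or three numbers $1-1/n_j$ with $\sum1/n_j=1$.

The next section treats the meromorphic, rational and algebraic solutions in turn. It then specializes the results to the two reductions of \cite{AGRZ} and extends them to the generalized Proudman-Johnson equation.

\section{Generalized Hunter-Saxton equation}

\subsection{Meromorphic solutions of the generalized HS equation}\label{secmero}

We first construct the solutions and then show that there are no others. For $k\neq0$ it is convenient to write $\mu=-\lambda=-1/k$.

\begin{lemma}\label{crit}
Let $k\neq0$, let $s=s(y)$ be a nonconstant rational function and fix a time $t$. Suppose that $X_y$ is a constant multiple of the integrand in (\ref{SC}), that the weights form a pattern, and that every point of the sphere with $s(y)=t$ has nonzero weight. Then $t$ is a meromorphic time. For the first two patterns it is a rational time.
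\end{lemma}

\begin{proof}
The function $y(x)$ is meromorphic on $\CC$, and so is $u_x=\lambda/(s(y)-t)$. A pole of $u_x$ lies over a point of nonzero weight, so it is the center of a nontrivial rotation that leaves $u_x$ invariant. Its residue therefore vanishes, and $u$ is meromorphic. For the first two patterns $y(x)$ is rational, and then so is $u$.
\end{proof}

Let us begin with
\begin{equation}\label{kr}
k=-{r+1\over r},\qquad r\in\ZZ\setminus\{0,-1\},
\end{equation}
which means that $\mu\in\WW\setminus\{1\}$ and $\lambda+1=1/(r+1)$. Take $A=C$ or $A=C(s-\sigma)^{-\lambda-2}$. With $y=s$ the weights are $\mu$ and $2-\mu$, or the single weight $2$ when $t=\sigma$, so every time is rational. Integration gives, respectively,
\[
x-b(t)=C_1(s-t)^{1/(r+1)},\qquad x-b(t)={C_1\over t-\sigma}\left({s-t\over s-\sigma}\right)^{1/(r+1)}.
\]
Computing $u=-X_t$, we find
\begin{eqnarray}
u&=&{a\over(x-b(t))^r}-b'(t),\label{rat1}\\
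u&=&{a\over(t-\sigma)^{r+2}(x-b(t))^r}+{r\,(x-b(t))\over(r+1)(t-\sigma)}-b'(t)\qquad(t\neq\sigma),\label{rat2}
\end{eqnarray}
where $a\neq0$ and $\sigma$ are constants and $b(t)$ is arbitrary. Up to (\ref{sym}) and a shift of $t$, these are the traveling waves and the self-similar solutions with $\xi=1$ of \cite{AGRZ}.

Next, let $p(y)$ and $q(y)$ be linearly independent polynomials, and put
\begin{equation}\label{uy}
u={y_t\over y_x},
\end{equation}
where $y(x,t)$ is any solution with $y_x\not\equiv0$ of the corresponding equation in the list
\begin{equation}\label{list}
\begin{array}{lcll}
k=-1&;&y_x=p(y)-tq(y),&\deg p,\ \deg q\leq2,\\[4pt]
k=-2&;&y_x^2=p(y)-tq(y),&\deg p,\ \deg q\leq4,\\[4pt]
k=-3/2&;&y_x^3=(p(y)-tq(y))^2,&\deg p,\ \deg q\leq3,\\[4pt]
k=-4/3&;&y_x^4=(p(y)-tq(y))^3,&\deg p,\ \deg q\leq2,\\[4pt]
k=-6/5&;&y_x^6=y^3(p(y)-tq(y))^5,\quad&\deg p,\ \deg q\leq1.
\end{array}
\end{equation}
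In each line $X_y=g(y)(p-tq)^\lambda$, with $g=1$ or $g=y^{-1/2}$. This is (\ref{hodo}) with $s=p/q$, and $u=-X_t=y_t/y_x$. Hence (\ref{uy}) solves (\ref{hs}), and
\[
u_x={q(y)\over k\,(p(y)-tq(y))}.
\]
At every time the weights of $X_y$ are, in the five lines respectively,
\[
\textstyle(1,1),\quad(\frac12,\frac12,\frac12,\frac12),\quad(\frac23,\frac23,\frac23),\quad(\frac12,\frac34,\frac34),\quad(\frac12,\frac23,\frac56),
\]
except that the weights of coinciding points are added. Such sums again form a pattern. A finite point with $s(y)=t$ is a root of $p-tq$, and $s(\infty)=t$ lowers the degree of $p-tq$, so all these points have positive weight. By Lemma \ref{crit}, every time is meromorphic.

The first line of (\ref{list}) gives elementary exponential and trigonometric solutions. In the other four, $u_x$ is in general an elliptic function of $x$ whose periods change with time. For instance, $k=-2$, $p=4y^3-g_2y$ and $q=1$ give $y=\wp(x)$, the Weierstrass function with invariants $g_2$ and $g_3=t$. Then $u$ is the odd primitive of $-1/(2\wp'^2)$, namely
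\begin{equation}\label{ell}
u={1\over g_2^3-27t^2}\left(3g_2\,\zeta(x)-{9\over2}\,tx+{6g_2\wp(x)^2-9t\wp(x)-g_2^2\over\wp'(x)}\right),
\end{equation}
where $\zeta$ is the Weierstrass zeta function.

Let us now consider an arbitrary solution. By remark (ii), all germs of $B=A'/A$ belong to one complete analytic function of $s$. Let $\Sigma$ be its Riemann surface, with poles and branch points of finite order included, also over $s=\infty$. This is the analytic form of \cite{Weyl}. It is connected, carries the meromorphic functions $s$ and $B$, and has the following standard property. If $f,g$ are meromorphic on $\CC$, $f$ is not constant, and $g=B(f)$ near one point, then $f=s\circ\phi$ and $g=B\circ\phi$ for a holomorphic map $\phi:\CC\to\Sigma$.

For any $t\in\CC$ and any local coordinate $y$ on $\Sigma$, put
\[
\theta_t=\dd\log{\dd s\over\dd y}+\left(B+{\lambda\over s-t}\right)\dd s ,
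\]
replacing $\lambda/(s-t)$ by $-t$ if $k=0$. This is $\dd\log X_y$. A change of coordinate adds a holomorphic differential to $\theta_t$, so its poles and residues are well defined. We write $\kappa_t(P)=-{\rm Res}_P\,\theta_t$.

Let $t_i$ be a meromorphic time. Then $f(x)=s(x,t_i)$ is a nonconstant meromorphic function on $\CC$, and near one point
\[
B(f)=-{f''\over f'^2}-{\lambda\over f-t_i},
\]
with the same replacement for $k=0$. The right-hand side is meromorphic on $\CC$, so we obtain a map $\phi_i:\CC\to\Sigma$. The last identity then holds everywhere. It says that every local inverse $x(y)$ of $\phi_i$ satisfies
\begin{equation}\label{affine}
\dd\log x_y=\theta_{t_i}.
\end{equation}
The first step in the next proof is the usual argument for uniformizable affine structures \cite{GR,Guillot}. The second compares the structures at two different times.

\begin{lemma}\label{two}
Suppose that $u$ has two meromorphic times. Then $k\neq0$, the surface $\Sigma$ is contained in a Riemann sphere, and $s$ is a rational function on this sphere. For every meromorphic time $t_i$, the map $\phi_i$ is the quotient map of a discrete group $\Gamma_i$, and the weights of the quotient are $\kappa_{t_i}$. All $\theta_t$ have only simple poles.
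\end{lemma}

\begin{proof}
Let $\Gamma_i$ be the group of affine maps $\gamma$ with $\phi_i\circ\gamma=\phi_i$. Its orbits lie in the fibers of $\phi_i$, so they have no accumulation points. Hence $\Gamma_i$ is discrete and its elements have $|\gamma'|=1$. By (\ref{affine}), two local inverses of $\phi_i$ at the same point differ by an affine map, and this map lies in $\Gamma_i$ by the identity theorem. The induced map $\CC/\Gamma_i\to\Sigma$ is thus injective outside the countably many critical fibers. Being open, it is injective.

Since $\Sigma$ receives a nonconstant map from $\CC$, it is a torus or a sphere with at most two punctures. Let $\overline\Sigma$ be this torus or sphere. An injective holomorphic map from a punctured disc to a compact Riemann surface extends over the puncture. So $\overline\Sigma$ is identified with the compactification of $\CC/\Gamma_i$. By (\ref{affine}), $\theta_{t_i}$ has only simple poles on $\overline\Sigma$, and $\kappa_{t_i}$ is the weight of the quotient.

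Let $t_1\neq t_2$ be meromorphic times. If $k=0$, then $\theta_{t_1}-\theta_{t_2}=(t_2-t_1)\,\dd s$ has at most simple poles. As $s$ is single-valued, their residues vanish. Then $s$ is holomorphic on $\overline\Sigma$ and hence constant, which is false. If $k\neq0$, then
\begin{equation}\label{diff}
\theta_{t_1}-\theta_{t_2}=\lambda\,\dd\log{s-t_1\over s-t_2}.
\end{equation}
A single-valued function whose logarithmic derivative has at most a simple pole at a puncture is meromorphic there. Therefore $s$ is meromorphic on $\overline\Sigma$, and (\ref{diff}) has at least one pole. This excludes the torus, where neither $\theta_{t_1}$ nor $\theta_{t_2}$ has poles. Finally, (\ref{diff}) holds with any $t$ in place of $t_1$, which gives the last assertion.
\end{proof}

In this situation let $d$ be the degree of $s$, let $F_t=s^{-1}(t)$, and let $e_P$ be the multiplicity of $s$ at $P$. By (\ref{diff}) there is a function $E$ on the sphere, independent of $t$, such that
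\begin{equation}\label{weights}
\kappa_t(P)=\left\{\begin{array}{ll}E(P)+\mu e_P,\quad&P\in F_t,\\[2pt] E(P),&P\notin F_t.\end{array}\right.
\end{equation}
Each $P$ lies outside $F_{t_1}$ or outside $F_{t_2}$. Hence $E$ takes values in $\WW\cup\{0\}$, and $\mu$ is real. Let $S$ be the finite set where $E\neq0$. Summing the weights and using the Riemann-Hurwitz formula, we have
\begin{equation}\label{RH}
\sum_{P\in S}E(P)+\mu d=2,\qquad\sum_{t\in\CC\cup\{\infty\}}(d-|F_t|)=2d-2.
\end{equation}

\begin{lemma}\label{four}
If $u$ has four meromorphic times, then $\mu\in\WW$.
\end{lemma}

\begin{proof}
Write $F_i$ and $\kappa_i$ for the fibers and weights at these times. By (\ref{RH}),
\begin{equation}\label{count}
|F_1|+|F_2|+|F_3|+|F_4|\geq2d+2.
\end{equation}

Suppose that $\mu<0$. For $P\in F_i$ we have $E(P)=\kappa_i(P)-\mu e_P>0$. Thus $\kappa_j$ is nonzero on the three fibers $F_i$ with $i\neq j$. A pattern has at most four entries, so (\ref{count}) gives $\frac34(2d+2)\leq4$, that is, $d=1$. Write $F_j=\{P_j\}$. If $\kappa_j(P_j)=0$, then $\phi_j$ takes the value $P_j$ with multiplicity one. The function $u_x=\lambda/(s-t_j)$ then has a simple pole at time $t_j$, which is impossible for the derivative of a meromorphic function. Hence every $\kappa_j$ is nonzero at all four points $P_i$, and so equals $1/2$ there. This contradicts $\kappa_1(P_1)-\kappa_2(P_1)=\mu\neq0$.

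Therefore $\mu>0$. The sum of the values of $E$ is less than $2$, so $|S|\leq3$. If $e_P\geq2$ for all $P\in F_i\setminus S$ and all $i$, then $d\geq2|F_i|-|F_i\cap S|$. Summing over $i$ and using (\ref{count}) gives $4d\geq4d+4-3$, a contradiction. So some $P\in F_i\setminus S$ has $e_P=1$, and $\mu=\kappa_i(P)\in\WW$.
\end{proof}

For all but finitely many $t$, the weights $\kappa_t$ consist of $E$ together with $d$ further points of weight $\mu$. By Lemma \ref{four} and (\ref{RH}) they form a pattern, which we call the \emph{generic pattern}. We can now state the result.

\begin{theorem}\label{mero}
A non-affine solution of (\ref{hs}) with four meromorphic times is given, near a generic point, either by (\ref{rat1}) or (\ref{rat2}) with $k$ as in (\ref{kr}), or by (\ref{uy}) and (\ref{list}). For all these solutions every time is meromorphic.
\end{theorem}

\begin{proof}
The second assertion was proved above. Let $y$ be a coordinate on the sphere, and write $s=p_0(y)/q_0(y)$ in lowest terms. By (\ref{hodo}), $X_y/(p_0-tq_0)^\lambda$ does not depend on $t$. Its logarithmic derivative has simple poles with the residues prescribed by (\ref{weights}), so
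\begin{equation}\label{normal}
X_y=C\,(p_0-tq_0)^\lambda\prod_{y_j\in S\setminus\{\infty\}}(y-y_j)^{-E(y_j)}.
\end{equation}

If the generic pattern is one of the first two in (\ref{patterns}), then $d=1$, $\mu\neq1$, and $S$ has at most one point, of weight $2-\mu$. Taking $y=s$, we get $A=C$ or $A=C(s-\sigma)^{-\lambda-2}$. This gives (\ref{rat1}) or (\ref{rat2}).

Otherwise $\mu$ is one of $1,\frac12,\frac23,\frac34,\frac56$. In the four cases below, $d=1$ and $|S|=2$. We place $S$ at $0,\infty$ and substitute $y^e$ for $y$. A weight $\kappa$ at $0$ or $\infty$ becomes $1-e(1-\kappa)$, and the point of weight $\mu$ is replaced by $e$ such points:
\[
\begin{array}{lcll}
\mu=1&;&(\frac12,\frac12,1)\to(1,1),&e=2,\\[4pt]
\mu=\frac12&;&(\frac12,\frac34,\frac34)\to(\frac12,\frac12,\frac12,\frac12),\quad&e=2,\\[4pt]
\mu=\frac12&;&(\frac12,\frac23,\frac56)\to(\frac12,\frac12,\frac12,\frac12),&e=3,\\[4pt]
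\mu=\frac23&;&(\frac12,\frac23,\frac56)\to(\frac23,\frac23,\frac23),&e=2.
\end{array}
\]
Formula (\ref{normal}) keeps its form, with the new weights. For $\mu=1,\frac12,\frac23$, inspection of (\ref{patterns}) shows that all weights are now integer multiples of $\mu$. For $\mu=\frac34$ the pattern is $(\frac12,\frac34,\frac34)$, and we place the point of weight $\frac12$ at infinity. For these four values of $\mu$, the constant and the product in (\ref{normal}) combine into $h^\lambda$ for a polynomial $h$. Thus $X_y=(p-tq)^\lambda$ with $p=hp_0$ and $q=hq_0$. Since the total weight is $2$, the degrees are at most $2/\mu$. These are the first four lines of (\ref{list}).

For $\mu=\frac56$ we place the points of weights $\frac12$ and $\frac23$ at $0$ and $\infty$, and obtain the last line. In all cases $u=-X_t=y_t/y_x$.
\end{proof}

Three times are not enough. Take $k=-4$, three distinct numbers $t_1,t_2,t_3$, and
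\[
A=(s-t_1)^{-1/2}(s-t_2)^{-1/2}(s-t_3)^{-3/4}.
\]
By remark (iii) there is a solution defined at all three times. With $y=s$, the weights form the pattern $(\frac12,\frac34,\frac34)$ at $t_1$ and $t_2$, and $(\frac12,\frac12,1)$ at $t_3$. All three times are meromorphic by Lemma \ref{crit}, although $k=-4$ does not occur in Theorem \ref{mero}.

\subsection{Rational solutions of the generalized HS equation}

The solutions (\ref{uy}) can degenerate to rational functions at isolated times. Counting these times gives the following result.

\begin{theorem}\label{rat}
If a non-affine solution of (\ref{hs}) has five rational times, then $k$ is as in (\ref{kr}) and the solution is (\ref{rat1}) or (\ref{rat2}).
\end{theorem}

\begin{proof}
Lemmas \ref{two} and \ref{four} apply. At a rational time the fibers of $\phi_i$ are finite. Hence $\Gamma_i$ is finite, and $\kappa_{t_i}$ is one of the first two patterns.

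Let $\nu=|S|+d$ be the number of entries in the generic pattern. The number of entries lost at time $t$ is
\[
\ell(t)=\nu-|S\cup F_t|=(d-|F_t|)+|S\cap F_t|,
\]
and $\ell(t)=0$ only if $\kappa_t$ is the generic pattern. By (\ref{RH}),
\[
\sum_t\ell(t)\leq2d-2+|S|\leq2\nu-2.
\]
If $\nu=4$, each rational time has $\ell\geq2$, so there are at most three of them. If $\nu=3$, each has $\ell\geq1$, so there are at most four. If the generic pattern is $(1,1)$, each has $\ell\geq1$, so there are at most two. The generic pattern is therefore one of the first two, and the proof of Theorem \ref{mero} gives (\ref{rat1}) or (\ref{rat2}).
\end{proof}

Four times are not enough. Take $k=-3/2$ and
\[
y_x^3=\left(3y-t(y^3+2)\right)^2 .
\]
Choosing $|s_0|>2$ in remark (iii), we obtain a solution for $|t|<2$. If $t^3=1$ the cubic has a double root, and if $t=0$ its degree drops to one. At these four times the pattern is $(\frac23,\frac43)$, so they are rational. At all other times it is $(\frac23,\frac23,\frac23)$, and $u_x$ is a nonconstant elliptic function.

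\subsection{Algebraic solutions of the generalized HS equation}

Let $k$ be rational and nonzero. We consider three classes of functions $A\not\equiv0$:
\begin{eqnarray}
\lambda\notin\ZZ&;&A=P_0(s)+\sum_{j=1}^N(s-\sigma_j)^{-\lambda-2}\,P_j\!\left({1\over s-\sigma_j}\right),\label{alga}\\
\lambda=-m,\ m\geq2&;&A=P_0(s),\qquad\deg P_0\leq m-2,\label{algb}\\
\lambda=m,\ m\geq1&;&A=\Phi^{(m+1)}(s).\label{algc}
\end{eqnarray}
Here $m$ is an integer, $N\geq0$, the $\sigma_j$ are distinct constants, the $P_j$ are polynomials, and $\Phi$ is any algebraic function.

In each class the integral in (\ref{hodo}) is explicit. With $\eta=(s-t)/(s-\sigma)$ we have $1/(s-\sigma)=(1-\eta)/(t-\sigma)$, and
\begin{eqnarray}
\int s^n(s-t)^\lambda\dd s&=&\sum_{l=0}^n{n\choose l}\,t^{n-l}\,{(s-t)^{\lambda+l+1}\over\lambda+l+1},\label{inta}\\
\int(s-\sigma)^{-\lambda-2-n}(s-t)^\lambda\dd s&=&{1\over(t-\sigma)^{n+1}}\sum_{l=0}^n{n\choose l}{(-1)^l\,\eta^{\lambda+l+1}\over\lambda+l+1},\label{intb}\\
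\int\Phi^{(m+1)}(s)(s-t)^m\dd s&=&\sum_{l=0}^m{(-1)^{m-l}\,m!\over l!}\,(s-t)^l\,\Phi^{(l)}(s).\label{intc}
\end{eqnarray}
No denominator $\lambda+l+1$ vanishes in the cases that occur. Thus $X=X_0(s,t)+b(t)$ with $X_0$ algebraic in both variables, and $u=-X_t$ is algebraic in $x$.

The times $t=\sigma_j$ are no exception. At such a time the terms belonging to $\sigma_j$ contribute only powers $(s-\sigma_j)^{-n}$ with $n\geq2$ to $X_s$ and to $-X_{st}$, and these have rational primitives.

\begin{theorem}\label{alg}
A non-affine solution of (\ref{hs}) has infinitely many algebraic times if and only if $k\in\QQ\setminus\{0,-1\}$ and it is given by (\ref{hodo}) with $A$ as in (\ref{alga}), (\ref{algb}) or (\ref{algc}). In that case every time is algebraic, and $u$ is algebraic in $(x,t)$ exactly when $b(t)$ is algebraic.
\end{theorem}

\begin{proof}
Sufficiency was shown above. The last assertion holds because $u(x,t)$ is algebraic if and only if $X(s,t)$ is.

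At an algebraic time, $s$ is an algebraic function of $x$, so $X$ is an algebraic function of $s$. This property persists under analytic continuation. By remark (ii), we may therefore fix one germ $A$ such that $A(s)(s-t)^\lambda$ has an algebraic primitive for all $t$ in an infinite set $T$.

The quotient of two of these functions is $((s-t_1)/(s-t_2))^\lambda$. It must be algebraic, so $\lambda\in\QQ$, and then $A$ is algebraic. For $k=0$ the quotient would be $e^{(t_2-t_1)s}$, which is impossible. Let $K=\CC(s,A)$, and let ${\cal C}$ be the compact Riemann surface of this field. We remove from $T$ the critical values of $s$ on ${\cal C}$ and the values of $s$ at the poles of $A$.

Suppose that $\lambda=m\geq1$. Any $m+1$ of the polynomials $(s-t)^m$ span the polynomials of degree at most $m$. So $s^lA$ has an algebraic primitive $G_l$ for $0\leq l\leq m$. The function
\[
\Phi={1\over m!}\sum_{l=0}^m(-1)^l{m\choose l}s^{m-l}G_l
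\]
is algebraic and satisfies $\Phi^{(m+1)}=A$ by Cauchy's formula for repeated integration. This is (\ref{algc}).

Suppose that $\lambda=-m\leq-1$. A differential with an algebraic primitive has no residues. Hence $A^{(m-1)}$ vanishes at all points of ${\cal C}$ over $T$, and so vanishes identically. This excludes $m=1$ and gives (\ref{algb}).

Suppose finally that $\lambda\notin\ZZ$ has denominator $n_0$, and let $t\in T$. Since $s-t$ has simple zeros on ${\cal C}$, the field $L=K((s-t)^\lambda)$ is the direct sum of the spaces $K(s-t)^{j\lambda}$, $0\leq j<n_0$. Differentiation preserves each of them. Taking the normalized trace of an algebraic primitive, we obtain a primitive in $L$. Its component with $j=1$ is again a primitive, which we write as $(s-t)^{\lambda+1}R$ with $R\in K$. Thus
\begin{equation}\label{R}
(s-t)R'+(\lambda+1)R=A,
\end{equation}
where the prime denotes $\dd/\dd s$.

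We claim that the poles of $R$ are bounded independently of $t$. Let $R$ have a pole of order $n\geq1$ at $P\in{\cal C}$.
\begin{itemize}
\item If $s(P)\neq t,\infty$, the left side of (\ref{R}) has a pole of order greater than $n$. So $P$ is a pole of $A$ of order greater than $n$.
\item If $s(P)=t$, the leading term of $R$ is multiplied by $\lambda+1-n\neq0$. This is impossible, since $A$ is regular at $P$.
\item If $P$ is a pole of $s$ of order $e$, the leading term is multiplied by $\lambda+1+n/e$. So either $n=-e(\lambda+1)$, or $A$ has a pole of order $n$ at $P$.
\end{itemize}
Hence $R$ lies in a finite-dimensional space $V\subset K$ that does not depend on $t$.

On $V$, equation (\ref{R}) is a finite linear system whose coefficients are polynomials in $t$. It is solvable for infinitely many $t$. Comparing the ranks of its matrix and its augmented matrix, we see that it is solvable over $\CC(t)$. We expand such a solution in partial fractions in $t$:
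\[
R=\sum_{n\geq0}\rho_n(s)\,t^n+\sum_{j=1}^N\sum_{n\geq1}{\rho_{jn}(s)\over(t-\sigma_j)^n},
\]
where the coefficients lie in $V$ and only finitely many are nonzero. In the terms with $\sigma_j$ we write $s-t=(s-\sigma_j)-(t-\sigma_j)$. Then (\ref{R}) is equivalent to
\begin{eqnarray}
\rho_{n-1}'&=&s\rho_n'+(\lambda+1)\rho_n,\qquad n\geq1,\label{rec1}\\
\rho_{j,n+1}'&=&(s-\sigma_j)\rho_{jn}'+(\lambda+1)\rho_{jn},\qquad n\geq1,\label{rec2}\\
A&=&s\rho_0'+(\lambda+1)\rho_0-\sum_j\rho_{j1}'.\label{rec3}
\end{eqnarray}

Descending induction in (\ref{rec1}) shows that every $\rho_n$ is a polynomial. Descending induction in (\ref{rec2}) shows that every $\rho_{jn}$ is a finite combination of the powers $(s-\sigma_j)^{-\lambda-1-l}$ with $l\geq0$. Indeed, if this holds for $\rho_{j,n+1}$, the left side of (\ref{rec2}) contains only powers with $l\geq1$. The operator on the right multiplies the $l$th power by $-l$, and its kernel is spanned by the power with $l=0$. So the same holds for $\rho_{jn}$. Now (\ref{rec3}) gives (\ref{alga}).
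\end{proof}

For $\lambda=m\geq1$ the proof uses only $m+1$ times. For every other rational $\lambda\neq0$, no finite number of times is enough. Let $t_1,\dots,t_M$ be distinct and, after a shift of time, contained in a disc $D$ with $0\notin D$. Take $A=\sum_{n=0}^{2M}c_ns^{-1-n}$. For $t\neq0$ the identity
\[
{\dd\over\dd s}\left[(s-t)^{\gamma+1}s^{-n}\right]=(s-t)^\gamma\left[(\gamma+1-n)s^{-n}+nts^{-n-1}\right]
\]
reduces $A(s)(s-t)^\gamma$, modulo derivatives of algebraic functions, to a multiple of $(s-t)^\gamma/s$. So for rational $\gamma$ it has an algebraic primitive if and only if its residue at $s=0$ vanishes. For $\gamma=\lambda$ this residue is
\[
H(t)=\sum_nc_n{\lambda\choose n}(-t)^{\lambda-n},
\]
and for $\gamma=\lambda-1$ it is $-H'(t)/\lambda$. The binomial coefficients are nonzero, so we can choose the $c_n$ to make $H=(-t)^\lambda\prod_i(1-t_i/t)^2$. Then both $X$ and $X_t$ are algebraic in $s$ at the times $t_i$, while $X$ is not algebraic at any other time in $D$. The algebraic times in $D$ are exactly $t_1,\dots,t_M$.

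\subsection{Traveling-wave and self-similarity reductions of the generalized HS equation}

We now return to the two reductions of \cite{AGRZ}, taking $k\neq0$. For a traveling wave $X_s$ depends only on $s-t$, so $A$ is constant. For $k\neq-1$ this gives (\ref{rat1}) with linear $b(t)$ and $r=-1/(k+1)$, as found in \cite{AGRZ}.

The self-similarity reduction $u=t^{-1-\xi}v(z)$, $z=xt^\xi$, leads to
\begin{equation}\label{ss}
v_z+(v-\xi z)v_{zz}+kv_z^2=0.
\end{equation}
Here $s/t$ is a function of $z$, so $X_s$ is homogeneous of degree $-1-\xi$ in $(s,t)$. Hence $A=Cs^{-1-\lambda-\xi}$. With $\eta=1-t/s$, formula (\ref{hodo}) gives all non-affine solutions of (\ref{ss}) as
\[
z=z_0+C\int\eta^\lambda(1-\eta)^{\xi-1}\dd\eta,\qquad v=\xi z+C\eta^\lambda(1-\eta)^\xi .
\]

Since $B$ is rational in $s$, the surface $\Sigma$ is the $s$-sphere. The weights at $s=t,0,\infty$ are $\mu$, $1+\xi-\mu$ and $1-\xi$. By Lemmas \ref{crit}--\ref{four}, $v$ is meromorphic exactly when $\mu\in\WW$ and the other two weights lie in $\WW\cup\{0\}$. The cases can be read off from (\ref{patterns}).

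For Theorem \ref{alg}, observe that a power $s^\alpha$ has no branch point at any finite $\sigma_j\neq0$. It is therefore of the form (\ref{alga}) exactly when $\alpha$ or $-\lambda-2-\alpha$ is a nonnegative integer. It is of the form (\ref{algc}) exactly when $\alpha\in\QQ\setminus\{-1,\dots,-m-1\}$. The case $k=0$ is excluded by Theorems \ref{mero} and \ref{alg}, and we arrive at the following lists.

\begin{corollary}
Let $v$ be a non-affine solution of (\ref{ss}). It is rational if and only if $k$ is as in (\ref{kr}) and $\xi=1$ or $\xi=-1/(r+1)$. It is meromorphic on $\CC$ but not rational exactly in the fifteen cases
\begin{eqnarray*}
k=-1&;&\xi=0,\ 1/2,\ 1,\\
k=-2&;&\xi=0,\ 1/6,\ 1/4,\ 1/3,\ 1/2,\\
k=-3/2&;&\xi=1/6,\ 1/3,\ 1/2,\\
k=-4/3&;&\xi=1/4,\ 1/2,\\
k=-6/5&;&\xi=1/3,\ 1/2.
\end{eqnarray*}
It is algebraic exactly in the following cases, where $m$ and $n$ are positive integers:
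\begin{eqnarray*}
1/k\in\QQ\setminus\ZZ&;&\xi=n\quad{\rm or}\quad\xi=-1/k-n,\\
k=-1/m&;&\xi=1,\dots,m-1,\\
k=1/m&;&\xi\in\QQ\setminus\{0,-1,\dots,-m\}.
\end{eqnarray*}
\end{corollary}

Thus the self-similar list of \cite{AGRZ} contains every non-affine rational profile. For $1/k\in\QQ\setminus\ZZ$, its two algebraic families are the first members, $n=1$, of two infinite series. Up to (\ref{sym}) and a shift of $t$, Morozov's solution \cite{Morozov2} is the case $k=-2/3$, $\xi=-1/2$. Among the meromorphic profiles, $k=-2$, $\xi=1/2$ gives
\[
v={z\over2}+C\cot{z-z_0\over2C},
\]
and $k=-2$, $\xi=1/6$ contains (\ref{ell}) with $g_2=0$.

\subsection{Extension to the generalized Proudman-Johnson equation}

The $x$-derivative of (\ref{hs}) is the inviscid generalized Proudman-Johnson equation (see \cite{SS}). It is equivalent to
\begin{equation}\label{PJ}
u_{xt}=uu_{xx}+ku_x^2+f(t)
\end{equation}
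with $f$ arbitrary. For $k\neq0$ we linearize the Riccati equation along characteristics in the standard way. Let $\psi''+kf\psi=0$ and $\tau'=\psi^{-2}$, and put
\[
u=\psi^{\lambda-2}\,U(\chi,\tau)-\lambda{\psi'\over\psi}\,x,\qquad\chi=x\psi^{-\lambda}.
\]
Then $\partial_t-u\partial_x=\psi^{-2}(\partial_\tau-U\partial_\chi)$ and $u_x=\psi^{-2}U_\chi-\lambda\psi'/\psi$, whence
\[
u_{xt}-uu_{xx}-ku_x^2-f=\psi^{-4}\left(U_{\chi\tau}-UU_{\chi\chi}-kU_\chi^2\right).
\]
At each time this change of variables is affine in $x$ and $u$, so it preserves rational, meromorphic and algebraic times. Theorems \ref{mero}--\ref{alg} therefore classify the corresponding solutions of (\ref{PJ}) on every time disc where $\psi\neq0$ and $\tau$ is injective.

\end{document}
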